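\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Weighted words and affine Dynkin diagrams]{Weighted words and affine Dynkin diagrams: a classification and the identities of types $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affine Lie algebras are known to produce partition identities. We prove a converse. A periodic word in partially commuting colours defines a system of inequalities between parts, with one free parameter per colour. We show that the generating function is an infinite product for every initial condition if and only if the system is a chain of diamonds or comes from a minuscule weight of an affine Dynkin diagram of type $A$, $D$ or $E$.
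After dilation, the types $A_4$ and $D_5$ give the Rogers--Ramanujan, G\"ollnitz--Gordon and little G\"ollnitz identities. The type $E_6$ gives simple new difference conditions for nine products modulo $12$. These are exactly the products in the nine triple sum identities of Kanade and Russell, including the six asymmetric ones. The type $E_7$ gives $28$ new identities modulo $18$.
\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n=\lambda_1+\cdots+\lambda_s$ with integers $\lambda_1\geq\cdots\geq\lambda_s\geq1$. We use the notation $(a;q)_\infty=\prod_{k\geq0}(1-aq^k)$. The model for the results of this paper is the following pair of identities.

\begin{theorem}[Rogers--Ramanujan]
Let $i\in\{1,2\}$. The generating function for partitions whose parts are at least $i$ and satisfy $\lambda_j-\lambda_{j+1}\geq2$ is
$$\frac{1}{(q^i;q^5)_\infty(q^{5-i};q^5)_\infty}.$$
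\end{theorem}

Since the work of Lepowsky, Milne and Wilson~\cite{LM,LW}, many identities of this kind have been found from affine Lie algebras. Siladi\'c's theorem~\cite{Sil}, which comes from $A_2^{(2)}$, is one example. Dousse~\cite{Dousse} lifted it to the setting of Alladi and Gordon's weighted words~\cite{AG}, where parts have colours and the colours serve as free parameters. Her generating function satisfies
\begin{equation}\label{dousse}
G(a,b)=(1+aq)\,G(b,aq),
\end{equation}
and is therefore an infinite product. A bijective proof was later given by Konan~\cite{Konan}.

Kanade and Russell~\cite{KR} found nine identities modulo $12$ which are evaluations of a single triple sum. They were proved in~\cite{BJM,Ros}. Three of the nine products come from the level $2$ characters of $A_9^{(2)}$. The other six were found by a computer search. They are asymmetric, in the sense that their sets of residues are not stable under $m\mapsto-m$, and to our knowledge they have had no Lie-theoretic explanation.

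This raises two questions. Does a product formula force a Lie algebra to be present? And where do the asymmetric products come from? We answer the first question for a large class of weighted words. The answer then accounts for all nine products of Kanade and Russell.

Let $\Gamma$ be a finite connected simple graph. Its set of vertices $C$ is the set of colours, and we write $c\sim d$ if $c$ and $d$ are equal or adjacent. A \emph{word} is a periodic sequence $w=(w_i)_{i\in\Z}$ in which every colour occurs. Its \emph{heap}~\cite{Vie} is the partial order $\preceq$ on $\Z$ generated by the relations $i\preceq j$ for $i<j$ and $w_i\sim w_j$. A \emph{cut} is an order ideal of the heap other than $\emptyset$ and $\Z$. Cuts play the role of initial conditions. For a cut $I$, we consider the families $(\lambda_i)_{i\notin I}$ of non-negative integers, almost all zero, such that
\begin{equation}\label{cond}
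\lambda_i\geq\lambda_j\quad\text{whenever } i<j \text{ and } w_i\sim w_j,
\end{equation}
and their generating function
$$F_I=\sum_\lambda\prod_{i\notin I}z_{w_i}^{\lambda_i}.$$
Ordinary partitions, plane partition diamonds~\cite{APR}, cylindric partitions~\cite{GK} and skew doubled shifted plane partitions~\cite{HX} are all of this form. We write $(\alpha_c)_{c\in C}$ for the standard basis of $\Z^C$, and $z^\beta=\prod z_c^{\beta_c}$.

We call $w$ a \emph{diamond word} if every position is incomparable with at most one other position. We call it \emph{minuscule} if, between any two consecutive occurrences of a colour $c$, exactly two letters are adjacent to $c$. Finally, $w$ is a \emph{recolouring} of a word $w'$, over a possibly different graph, if the two words have the same heap and $w_i$ is a function of $w'_i$. Our main result is the following.

\begin{theorem}\label{main}
For any graph $\Gamma$ and any word $w$, the following are equivalent.
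\begin{enumerate}
\item[(i)] For every cut $I$, the series $F_I$ is a finite product of factors $(z^\beta;z^\gamma)_\infty^{\pm1}$ with $\beta,\gamma\in\N^C\setminus\{0\}$.
\item[(ii)] For every cut $I$ whose complement has a least element, $F_I$ has no zero in the polydisc $\{|z_c|<1\text{ for all }c\}$.
\item[(iii)] The word $w$ is a diamond word or a recolouring of a minuscule word.
\end{enumerate}
\end{theorem}

Condition (ii) holds for any product $\prod(1-z^\beta)^{-e(\beta)}$ whose exponents grow at most polynomially. Thus no assumption on the shape of the product side is needed.

The heaps of minuscule words are the simply laced full heaps of Green, which were classified in~\cite{Green,McG}; see also~\cite{Str}. For a cut $I$ of such a word, define a linear form $\mu_I$ on $\Z^C$ by
$$\mu_I(\alpha_c)=\begin{cases}1&\text{if $\Z\setminus I$ has a minimal element of colour $c$,}\\-1&\text{if $I$ has a maximal element of colour $c$,}\\0&\text{otherwise.}\end{cases}$$

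\begin{theorem}\label{product}
If $w$ is minuscule, then $\Gamma$ is the affine Dynkin diagram $A_n^{(1)}$ with $n\geq2$, $D_n^{(1)}$, $E_6^{(1)}$ or $E_7^{(1)}$, and $\mu_I$ is a minuscule weight of the underlying finite root system. Every minuscule weight occurs, and determines the coloured heap. If $\delta$ is the smallest positive imaginary root, then
\begin{equation}\label{prod}
F_I=\frac{1}{(z^\delta;z^\delta)_\infty}\prod_{\beta}\frac{1}{(z^\beta;z^\delta)_\infty},
\end{equation}
where $\beta$ runs over the real roots such that $0<\beta<\delta$ and $\mu_I(\beta)=1$.
\end{theorem}

We do not regard Theorem~\ref{product} as the new part of this paper, although we prove it in full. Formula~\eqref{prod} is the affine counterpart of the Peterson--Proctor hook formula for $d$-complete posets (see~\cite{Pro,NO}). In type $A$ it is Borodin's formula~\cite{Bor}, and for the spin weights of type $D$ it specialises to a formula of Han and Xiong~\cite{HX}. The vector weight of type $D$ gives a diamond word. What Theorem~\ref{main} shows is that, up to recolouring, there are exactly two systems with product formulas besides these classical families and the diamond words.

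We now do the dilation $z_c\to q$ for all $c$, and remove a factor $1/(q;q)_\infty$. It is known that $A_4$ then gives the Rogers--Ramanujan identities~\cite{FW,CW}. Bridges and Uncu~\cite{BU} obtained the G\"ollnitz--Gordon and little G\"ollnitz identities from the system which corresponds to $D_5$. Since $A_4=E_4$ and $D_5=E_5$, the two exceptional systems continue this sequence. The first one gives the following theorem, in which $m$ and $\overline m$ count as different parts.

\begin{theorem}\label{E6}
Let $r,X,A,B$ be given by a row of Table~\ref{tab6}. Let $D(n)$ be the number of overpartitions $\lambda_1+\cdots+\lambda_s$ of $n$ such that no part belongs to $X$, only parts congruent to $r$ modulo $4$ may be overlined, and
$$\lambda_i-\lambda_{i+1}\geq\begin{cases}
8&\text{if both parts are overlined,}\\
4&\text{if exactly one of them is overlined,}\\
3&\text{if neither is overlined and }\lambda_i\equiv r-1 \pmod 4,\\
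2&\text{otherwise.}\end{cases}$$
Then
$$\sum_{n\geq0}D(n)q^n=\frac{\prod_{b\in B}(q^b;q^{12})_\infty}{\prod_{a\in A}(q^a;q^{12})_\infty}.$$
\end{theorem}

\begin{table}[ht]
\caption{The identities of type $E_6$. The last two columns are used in Section~\ref{dilation}.}\label{tab6}
$$\begin{array}{c|l|l|c||l|c}
r&X&A&B&I&(i,j)\\\hline
0&&1,4,6,8,11&&\cut{2;4}&(2,5)\\
0&1&2,3,4,8,9,10&6&\cut{3}&(3,4)\\
0&1,2,3,\overline4&4,5,6,7,8&&\cut{1;4,6}&(1,6)\\
1&\overline1&1,4,5,9,11&&\cut{2}&(2,4)\\
1&1&1,5,7,8,9&&\cut{1;4}&(1,5)\\
2&&1,2,5,6,9,10&3&\cut{1}&(1,4)\\
2&1,\overline2&2,3,6,7,10,11&9&\cut{0;2}&(2,3)\\
3&&1,3,7,8,11&&\cut{0}&(1,3)\\
3&1,2,\overline3&3,4,5,7,11&&\cut{2;4,6}&(2,6)
\end{array}$$
\end{table}

For example, in the first row $D(12)=10$ counts
$$12,\ \overline{12},\ 11+1,\ 10+2,\ 9+3,\ 8+4,\ \overline8+4,\ 8+\overline4,\ 7+4+1,\ 6+4+2,$$
and there are $10$ partitions of $12$ into parts $1,4,6,8,11$.

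The nine products are exactly those of Kanade and Russell, as listed in the introduction of~\cite{Ros}. Our difference conditions are not theirs, so we obtain a companion to each of their nine identities. The rows of the table correspond to the $27$ weights of the minuscule representation of $E_6$, taken modulo the rotation of order $3$ of the affine diagram.

To state the identities of type $E_7$, we use cuts as coloured parts. Write $\cut{m;S}$ for the set $\{i\in\Z:i\leq m\}\cup S$. The operations $\min$ and $\max$ always refer to the usual order of $\Z$. For a cut $K$ let $g(K)=\min(\Z\setminus K)$, and call $K$ \emph{irregular} if $\max K>g(K)$. For two cuts we write $K\rhd L$ if
$$L\subsetneq K,\qquad \max(K\setminus L)>g(K),\qquad \min(K\setminus L)<\max L.$$
Let $D_I(n)$ be the number of sequences $K_1\rhd\cdots\rhd K_s$ of irregular cuts such that $\sum_j|K_j\setminus I|=n$ and, if $s\geq1$,
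\begin{equation}\label{init}
I\subsetneq K_s,\qquad\max(K_s\setminus I)>g(K_s).
\end{equation}
Thus $D_I(n)$ counts coloured partitions with a condition on consecutive parts and a condition on the smallest part.

\begin{theorem}\label{E7}
Let $\Gamma$ be the path $1,2,\dots,7$ with an extra vertex $0$ joined to $4$, and let $w$ be the word of period $18$ with
$$w_1\cdots w_{18}=4\,6\,0\,5\,7\,4\,6\,3\,5\;4\,2\,0\,3\,1\,4\,2\,5\,3.$$
The cuts are the translates by multiples of $9$ of the $28$ sets $I$ in Table~\ref{tab7}. For each row of the table,
$$\sum_{n\geq0}D_I(n)q^n=\frac{\prod_{b\in B}(q^b;q^{18})_\infty}{\prod_{a\in A}(q^a;q^{18})_\infty}.$$
\end{theorem}

\begin{table}[ht]
\caption{The identities of type $E_7$. Here $A$ is a multiset.}\label{tab7}
\small
$$\begin{array}{l|c|l|c}
I&(i,j)&A&B\\\hline
\cut{0}&(4,6)&1,2,4,7,8,9,13,14,15,17&\\
\cut{0;2}&(4,7)&1,2,5,7,8,9,12,13,16,17&\\
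\cut{0;2,5}&(4,8)&2,3,6,7,7,8,11,12,15,16,17&14\\
\cut{1}&(5,6)&1,2,5,6,7,11,13,14,15,16&\\
\cut{1;3}&(1,2)&2,3,4,5,6,11,12,13,13,14,15&8\\
\cut{2}&(5,7)&1,1,3,5,6,8,10,12,14,15,17&2\\
\cut{2;4}&(6,7)&1,2,5,7,8,9,13,14,15,16&\\
\cut{2;5}&(5,8)&1,4,5,6,7,9,11,14,16,17&\\
\cut{2;4,5}&(6,8)&1,4,5,6,7,8,13,14,15,17&\\
\cut{2;4,5,7}&(7,8)&3,4,5,5,6,7,12,13,14,15,16&10\\
\cut{3}&(1,3)&1,3,4,5,10,11,12,13,14,17&\\
\cut{3;5}&(2,3)&2,3,4,5,9,10,11,13,16,17&\\
\cut{4}&(1,4)&1,2,4,7,9,11,12,13,14,17&\\
\cut{4;6}&(1,5)&1,2,3,6,7,10,11,11,12,15,16&4\\
\cut{4;6,8}&(1,6)&1,2,7,8,9,10,11,13,14,15&\\
\cut{4;6,8,11}&(1,7)&1,5,7,8,9,10,11,12,13,14&\\
\cut{4;6,8,11,14}&(1,8)&5,6,7,8,9,9,10,11,12,13&\\
\cut{5}&(2,4)&1,3,4,6,8,10,12,13,15,17,17&16\\
\cut{5;7}&(3,4)&2,3,4,5,7,11,12,13,16,17&\\
\cut{6}&(2,5)&1,2,5,6,9,10,11,13,16,17&\\
\cut{6;8}&(2,6)&1,2,6,7,8,10,11,13,15,17&\\
\cut{6;8,11}&(2,7)&1,4,6,7,9,9,11,12,14,17&\\
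\cut{6;8,11,14}&(2,8)&4,5,6,7,8,9,10,11,13,17&\\
\cut{7}&(3,5)&1,3,4,5,9,10,11,14,16,17&\\
\cut{7;9}&(4,5)&2,3,3,4,8,9,9,10,14,15,15,16&6,12\\
\cut{8}&(3,6)&1,2,5,6,9,9,12,13,16,17&\\
\cut{8;11}&(3,7)&1,3,5,7,8,10,11,12,16,17&\\
\cut{8;11,14}&(3,8)&3,4,5,7,8,9,10,11,16,17&
\end{array}$$
\end{table}

There are $19$ irregular cuts modulo $9$. Large integers therefore come in two colours, except for one class modulo $9$ which comes in three. For $I=\cut0$, the number $D_I(7)=7$ counts
\begin{gather*}
\cut{6;8},\quad\cut{4;6,8,11},\quad\cut{5;7}\rhd\cut{0;2},\quad\cut{4;6,8}\rhd\cut{0;2},\\
\cut{4;6}\rhd\cut{1;3},\quad\cut{2;4,5,7}\rhd\cut{0;2,5},\quad\cut{2;4,5}\rhd\cut{2;5},
\end{gather*}
and there are $7$ partitions of $7$ into parts $1,2,4,7$.

\section{Idea of the proof}\label{idea}

Let $p$ be a period of $w$. We shall use three properties of the heap.
\begin{enumerate}
\item[(H1)] If $w_i\sim w_j$, then $i$ and $j$ are comparable.
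\item[(H2)] If $j$ covers $i$, then $w_i\sim w_j$.
\item[(H3)] We have $i\prec j$ as soon as $j-i>p|C|$.
\end{enumerate}
The first two follow from the definition. For the third, follow a path from $w_i$ to $w_j$ in $\Gamma$, moving forward by at most $p$ positions at each step.

Let $U_t=\{j:j\succeq t\}$, and let $[t,j]$ denote an interval of the heap. The \emph{content} of a finite set $K$ is $\omega(K)=\sum_{i\in K}\alpha_{w_i}$, and we put $z^K=z^{\omega(K)}$. By (H1), two finite ideals of $U_t$ satisfy $K\subseteq L$ if and only if $\omega(K)\leq\omega(L)$.

For a set $U\subset\Z$ which is bounded below, let $F(U)$ be the generating function for the order-reversing maps $\lambda:U\to\N$ with finite support, so that $F_I=F(\Z\setminus I)$. The parts of each colour form a partition, so $F(U)$ converges in the polydisc. Considering the sets $\{i:\lambda_i\geq m\}$, we get
\begin{equation}\label{chains}
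F(U)=\sum_{K_1\supseteq\cdots\supseteq K_s}z^{K_1}\cdots z^{K_s}=\sum_{K_1\supsetneq\cdots\supsetneq K_s}\ \prod_{j=1}^s\frac{z^{K_j}}{1-z^{K_j}},
\end{equation}
where $s\geq0$ and the $K_j$ are non-empty finite ideals of $U$.

We write $T\oplus V$ for a union in which every element of $T$ is below every element of $V$. If $T$ is finite, \eqref{chains} gives
\begin{equation}\label{ordinal}
F(T\oplus V)=F(T)\sum_{K_1\supseteq\cdots\supseteq K_s}\ \prod_{j=1}^s z^Tz^{K_j},
\end{equation}
where the $K_j$ are now non-empty finite ideals of $V$. In particular, for incomparable $x,y$ and with $Z=z^T$, $X=z_{w_x}$, $Y=z_{w_y}$,
\begin{equation}\label{diamond}
\frac{F(T\oplus\{x\})}{F(T)}=\frac1{1-ZX},\qquad
\frac{F(T\oplus\{x,y\})}{F(T)}=\frac{1-Z^2XY}{(1-ZX)(1-ZY)(1-ZXY)}.
\end{equation}

For a diamond word, $\Z\setminus I$ is an eventually periodic ordinal sum of antichains with one or two elements. Iterating~\eqref{diamond} then proves (i). For a minuscule word, (i) follows from Theorem~\ref{product}, which is proved in Section~\ref{functional} by a functional equation similar to~\eqref{dousse}. Recolouring only identifies some of the variables. Thus (iii) implies (i), and clearly (i) implies (ii).

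It remains to prove that (ii) implies (iii). The numerator $1-Z^2XY$ in~\eqref{diamond} vanishes on the boundary of the polydisc. We will show that a position lying above $x$ but not above $y$ pushes this zero into the interior, unless the numerator is cancelled by a denominator. The cancellation forces the chain below $x$ and $y$ to be mirrored above them. This is the content of the next proposition, which is proved in Section~\ref{zeros}. The intervals which appear in it are Proctor's double-tailed diamonds~\cite{Pro}.

\begin{proposition}\label{key}
Assume that {\rm(ii)} holds and that $w$ is not a diamond word. For every $t\in\Z$ there are $k\geq1$ and positions
$$t=t_k\prec\cdots\prec t_1\prec x,y\prec n_1\prec\cdots\prec n_k$$
with the following properties.
\begin{enumerate}
\item[(a)] The position $t_1$ has exactly two upper covers, $x$ and $y$. For $i\geq2$, the only upper cover of $t_i$ is $t_{i-1}$.
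\item[(b)] These $2k+2$ positions form the interval $[t,n_k]$.
\item[(c)] For all $i$, the positions $t_i$ and $n_i$ have the same colour.
\end{enumerate}
\end{proposition}

Let us deduce (iii). The positions $t_i$ and the pair $\{x,y\}$ are determined by (a). The $n_i$ are then determined too, because (c) gives the content of the ideal $[t,n_i]$ of $U_t$. Put $t^*=n_k$. By uniqueness, $(t+p)^*=t^*+p$, and $t_{k-1}^*=n_{k-1}$ if $k\geq2$.

The map $t\mapsto t^*$ is injective. Indeed, if $s^*=t^*$, then $s$ and $t$ have the same colour, so we may assume $[t,t^*]\subseteq[s,s^*]$. The two intervals then have the same incomparable pair and the same top. They therefore have the same $k$, and $s=t$. The map thus permutes the classes modulo $p$, so it is a bijection of $\Z$. Since $t^*-t$ is positive and bounded, it has finitely many orbits.

Let $w'_i$ be the orbit of $i$. Translation by $p$ permutes the orbits, so $w'$ is periodic. Declare two distinct orbits to be adjacent if an element of one covers an element of the other. By (c), $w_i$ is a function of $w'_i$. By (H2), $w'_i\sim w'_j$ implies $w_i\sim w_j$. Moreover, every cover relation of the heap of $w$ is one of the generating relations for $w'$. Hence $w$ is a recolouring of $w'$, and we only need to show that $w'$ is minuscule.

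Let $O$ and $O'$ be adjacent orbits, so that $O\cup O'$ is a chain. Call a \emph{switch} a pair $t<b$ of consecutive elements of this chain which lie in different orbits. At least one switch is a cover relation. Suppose that $(t,b)$ is such a switch, say with $b\in O'$, and apply Proposition~\ref{key} to $t$.
\begin{itemize}
\item If $k=1$, then $b\in\{x,y\}$ is the only element of $O'$ between $t$ and $t^*$.
\item If $k\geq2$, then the elements of $O'$ between $t$ and $t^*$ are $b=t_{k-1}$ and $b^*=n_{k-1}$.
\end{itemize}
In both cases the last of these elements is covered by $t^*$, so the next switch is also a cover relation. By periodicity, all switches are cover relations.

It follows that an orbit adjacent to that of $t$ has an element between $t$ and $t^*$ if and only if it contains an upper cover of $t$. The positions between $t$ and $t^*$ whose orbit is adjacent to that of $t$ are therefore $x$ and $y$ if $k=1$, and $t_{k-1}$ and $n_{k-1}$ if $k\geq2$. So $w'$ is minuscule, and Theorem~\ref{main} follows.

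\section{Functional equations and infinite products}\label{functional}

In this section $w$ is minuscule, and we prove Theorem~\ref{product}. Define a symmetric bilinear form on $\Z^C$ by letting $(\alpha_c,\alpha_d)$ be $2$ if $c=d$, $-1$ if $c$ and $d$ are adjacent, and $0$ otherwise. Put $s_c\beta=\beta-(\beta,\alpha_c)\alpha_c$.

For two cuts, let $J-I=\omega(J\setminus I)-\omega(I\setminus J)$. The cut $J$ is determined by $I$ and $\beta=J-I$, and we write $J=I+\beta$. We have $J\supseteq I$ if and only if $\beta\geq0$. Let $s_cI$ be the cut $I+\mu_I(\alpha_c)\alpha_c$.

\begin{lemma}\label{cuts}
For all cuts $I,J$ and all colours $c$,
\begin{gather}
\mu_J=\mu_I-(J-I,\,\cdot\,),\label{mu}\\
s_cJ-s_cI=s_c(J-I),\qquad \mu_{s_cI}\circ s_c=\mu_I,\label{equiv}\\
(J-I,J-I)=2\mu_I(J-I).\label{norm}
\end{gather}
\end{lemma}

\begin{proof}
Between the last position of colour $c$ in $I$ and the first one outside $I$, there are two positions whose colour is adjacent to $c$. Exactly $\mu_I(\alpha_c)+1$ of them belong to $I$. Adding a position of colour $c$ to $I$ thus changes $\mu_I(\alpha_c)$ from $1$ to $-1$, increases $\mu_I(\alpha_d)$ by $1$ for $d$ adjacent to $c$, and changes nothing else. Any two cuts are linked by adding and removing single positions, so~\eqref{mu} holds. It implies~\eqref{equiv}. Finally, adding a position of colour $c$ to $J$ changes the difference between the two sides of~\eqref{norm} by $2-2\mu_J(\alpha_c)=0$.
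\end{proof}

Let $J$ be the translate of $I$ by $p$. Then $\mu_J=\mu_I$, so $J-I$ is a vector with positive entries in the radical of the form. By~\cite[Corollary 4.3 and Theorem 4.8]{Kac}, a connected graph with this property is an affine Dynkin diagram of type $A$, $D$ or $E$. The form is then positive semi-definite with radical $\Z\delta$. The real roots are the vectors with $(\beta,\beta)=2$, and each of them is positive or negative~\cite[Proposition 5.10]{Kac}.

By~\eqref{norm} we have $\mu_I(\delta)=0$, so $\mu_I$ is a non-zero weight of the finite root system in $\Z^C/\Z\delta$. Let $\beta=\sigma\alpha_c$ be a real root, where $\sigma$ is a product of simple reflections. By~\eqref{equiv},
$$\mu_I(\beta)=\mu_{\sigma^{-1}I}(\alpha_c)\in\{0,\pm1\},\qquad \sigma s_c\sigma^{-1}I=I+\mu_I(\beta)\beta.$$
Thus $\mu_I$ is minuscule, and $I+\beta$ is a cut whenever $\mu_I(\beta)=1$. Choosing $c$ with $\mu_I(\alpha_c)=1$, we see that $I+\delta=s_c(I+\alpha_c+\delta)$ is a cut as well.

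All cuts are obtained from $I$ by applying the $s_c$. By~\eqref{mu}, the set of cuts, and hence the coloured heap, is therefore determined by $\Gamma$ and $\mu_I$. Conversely, let $\mu$ be a minuscule weight. Since $\mu(\delta)=0$, there is a colour $c$ with $\mu(\alpha_c)=1$. Replace $\mu$ by $\mu-(\alpha_c,\cdot)$ and repeat. We stay in a finite Weyl group orbit, so some weight is reached twice. Repeating the colours used along this cycle gives a minuscule word. As $E_8$ has no minuscule weight, only~\eqref{prod} remains to be proved.

We let $s_c$ act on series by $z^\beta\mapsto z^{s_c\beta}$. The next proof uses the piecewise linear reflection of Pak~\cite{Pak}, which was applied to $d$-complete posets in~\cite{NVW}.

\begin{lemma}\label{reflection}
If $\mu_I(\alpha_c)=1$, then
$$F_I=\frac{1}{1-z_c}\,s_c\big(F_{s_cI}\big).$$
\end{lemma}

\begin{proof}
Let $i_1<i_2<\cdots$ be the positions of colour $c$ outside $I$. Let $M_k\geq m_k$ be the values of $\lambda$ at the two positions between $i_k$ and $i_{k+1}$ whose colour is adjacent to $c$. Since $i_1$ is minimal in $\Z\setminus I$, this accounts for all the parts with a colour adjacent to $c$. The conditions~\eqref{cond} which involve the colour $c$ amount to
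$$\lambda_{i_1}\geq M_1,\qquad m_k\geq\lambda_{i_{k+1}}\geq M_{k+1}\quad(k\geq1).$$
Put $e=\lambda_{i_1}-M_1$, delete $\lambda_{i_1}$, and replace each $\lambda_{i_{k+1}}$ by $m_k+M_{k+1}-\lambda_{i_{k+1}}$. This is a bijection onto the pairs $(e,\lambda')$ where $e\in\N$ and $\lambda'$ is counted by $F_{s_cI}$. If $\lambda$ and $\lambda'$ have weights $z^\beta$ and $z^{\beta'}$, then $\beta_c+\beta'_c=e+\sum_k(M_k+m_k)$. In other words, $\beta=s_c\beta'+e\alpha_c$.
\end{proof}

Let $I=I_0\subset I_1\subset\cdots$ be cuts, each obtained from the previous one by adding one position, such that $I_{k+p}$ is the translate of $I_k$ by $p$. Let $c_k$ be the colour added at step $k$, and put
$$\sigma=s_{c_1}\cdots s_{c_p},\qquad \beta_k=s_{c_1}\cdots s_{c_{k-1}}\alpha_{c_k}.$$
Iterating Lemma~\ref{reflection} gives, for all $N$,
\begin{equation}\label{iterate}
F_I=\sigma^N(F_I)\prod_{k=1}^{Np}\frac1{1-z^{\beta_k}}.
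\end{equation}

If $K\supseteq I_k$ is a cut, then $(K-I_k,\alpha_{c_k})=-1-\mu_K(\alpha_{c_k})\leq0$. Hence
$$s_{c_k}K-I_{k-1}=s_{c_k}(K-I_k)\geq K-I_k,$$
with equality only if $K-I_k$ is orthogonal to $\alpha_{c_k}$. It follows that the set $\mathcal B=\{K-I:K\supsetneq I\}$ contains all the $\beta_k$ and is mapped into itself by $\sigma$. Moreover, $\sigma$ fixes the multiples of $\delta$ and strictly increases every other element of $\mathcal B$. By~\eqref{chains}, $\sigma^N(F_I)$ therefore tends to $1/(z^\delta;z^\delta)_\infty$, and~\eqref{iterate} becomes
\begin{equation}\label{limit}
F_I=\frac1{(z^\delta;z^\delta)_\infty}\prod_{k\geq1}\frac1{1-z^{\beta_k}}.
\end{equation}

To identify the $\beta_k$, we extract the monomials $z^\beta$ with $\mu_I(\beta)=1$. By~\eqref{norm}, $\mu_I$ is non-negative on $\mathcal B$. It equals $0$ exactly on the multiples of $\delta$, and $1$ exactly on the real roots in $\mathcal B$. These roots form the set $R$ of all positive real roots with $\mu_I(\beta)=1$, and each of them is comparable with every multiple of $\delta$. So~\eqref{chains} gives $\sum_{\beta\in R}z^\beta/(z^\delta;z^\delta)_\infty$, while~\eqref{limit} gives $\sum_kz^{\beta_k}/(z^\delta;z^\delta)_\infty$. The $\beta_k$ thus enumerate $R$ without repetition, and~\eqref{prod} is proved.

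\section{Proof of Proposition~\ref{key}}\label{zeros}

Throughout this section we assume (ii), which says that no $F(U_t)$ vanishes in the polydisc. For a set $S$ of colours, let $Q_t(S)$ be the set of $j\in U_t$ such that all the colours of $[t,j]$ belong to $S$. Setting $z_c=0$ for $c\notin S$ turns $F(U_t)$ into $F(Q_t(S))$, so the latter has no zero either.

\subsection{Upper covers}

\begin{lemma}\label{covers}
Every position $t$ has at most two upper covers. If it has two, then neither of them is covered by a position of its own colour.
\end{lemma}

\begin{proof}
Suppose that $t$ has $m\geq2$ upper covers. By (H1) and (H2), their colours $d_1,\dots,d_m$ are distinct, pairwise non-adjacent, and adjacent to $w_t$. Let $Q=Q_t(\{w_t,d_1,\dots,d_m\})$. Let $t'$ be the next position of colour $w_t$, and put $A=Q\setminus U_{t'}$. The set $A$ is finite by (H3). As $t'$ is comparable with every element of $Q$, we have $Q=A\oplus(Q\cap U_{t'})$. The sum in~\eqref{ordinal} is dominated by $F(Q)$, so it converges in the polydisc. Hence $F(A)$ has no zero there.

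By (H2), $A\setminus\{t\}$ is a disjoint union of $m$ chains, one for each colour $d_i$. Let $a_1\geq\cdots\geq a_m\geq1$ be their sizes. Put $v=z_{w_t}$ and let all the $z_{d_i}$ increase to $1$. Then $F(A)$ converges, locally uniformly for $|v|<1$, to
$$\sum_{n\geq0}v^n\prod_{i=1}^m\binom{n+a_i}{a_i}=\frac{h(v)}{(1-v)^{1+a_1+\cdots+a_m}},$$
where $h$ is a polynomial with $h(0)=1$. The product of binomial coefficients vanishes at $n=-1,\dots,-a_1$, so $\deg h\leq a_2+\cdots+a_m$. By Hurwitz's theorem, $h$ has no zero with $|v|<1$, and therefore $h'(0)\leq\deg h$. This gives
$$\sum_{i<j}a_ia_j\leq\prod_i(1+a_i)-1-\sum_ia_i=h'(0)\leq a_2+\cdots+a_m,$$
which forces $m=2$ and $a_1=a_2=1$.

Finally, suppose that an upper cover $x$ of $t$ is covered by a position $x'$ of the same colour. Every lower cover of $x'$ is comparable with $x$, so it equals $x$. Then $[t,x']=\{t,x,x'\}$ and $x'\in A$. This contradicts $a_1=1$.
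\end{proof}

\subsection{Moving a zero into the polydisc}

For incomparable $x$ and $y$, let $E(x,y)$ be the set of positions which cover one of them and are not above the other. We call $x$ and $y$ \emph{twins} if $E(x,y)$ is empty, that is, if the same positions lie strictly above $x$ and strictly above $y$.

\begin{lemma}\label{zero}
Suppose that $U_t=T\oplus V$, where $T$ is a finite chain and $V$ has exactly two minimal elements $x$ and $y$, which are not twins. Let $S$ be the set of colours of $T\cup\{x,y\}$, and assume that no element of $E(x,y)$ has its colour in $S$. Then $U_t$ has an ideal of content
$$\gamma=2\omega(T)+\alpha_{w_x}+\alpha_{w_y}.$$
\end{lemma}

\begin{proof}
Assume that there is no such ideal. By symmetry, we may choose $u\in E(x,y)$ covering $x$. Then $[t,u]=T\cup\{x,u\}$, and in particular $u$ is the first position of its colour in $U_t$.

The set $Q=Q_t(S)$ contains no position which lies in $E(x,y)$ or above one of its elements. So it is finite and of the form $Q=T\oplus\{x,y\}\oplus N$. A position of colour $w_x$ in $V\setminus\{x\}$ is comparable with $u$, hence above $u$, hence outside $Q$. The number of positions of colour $w_x$ in $Q$ is thus at most $\gamma_{w_x}$. Together with our assumption, this shows that no non-empty ideal of $Q$ has its content in $\Z\gamma$.

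Put $v=z_{w_u}$, and set $z_c=0$ for $c\notin S\cup\{w_u\}$. By~\eqref{chains},
$$F(U_t)=F(Q)+vF_1+O(v^2),\qquad vF_1=\sum_Kz^KF(K\cap Q).$$
The sum is over the finitely many ideals $K$ of $U_t$ which contain $u$ and whose other elements have their colours in $S$. There are two kinds of terms.
\begin{itemize}
\item If $y\in K$, then by~\eqref{ordinal} and~\eqref{diamond}, $F(K\cap Q)$ is $1-z^\gamma$ times a polynomial divided by factors $1-z^L$, where the $L$ are non-empty ideals of $Q$. The same holds for $F(Q)$.
\item If $y\notin K$, then $K\cap Q$ is the chain $T\cup\{x\}$, and $K\cap V$ has no position of colour $w_y$. These terms add up to $v\,z^TF(T\cup\{x\})\,P$, where $P$ is a polynomial which does not involve $z_{w_y}$. The term $K=[t,u]$ shows that $P\neq0$.
\end{itemize}

Write $\gamma=d\gamma_0$, where the entries of $\gamma_0$ are coprime, and let
$$\mathcal T=\{(z_c)_{c\in S}:\ |z_c|=1\text{ for all }c,\ z^{\gamma_0}=e^{2\pi i/d}\}.$$
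This is a coset of a connected torus, and $z^\beta$ is identically $1$ on it only if $\beta\in\Z\gamma$. The polynomial $P$ does not vanish identically on $\mathcal T$, because the coordinates other than $z_{w_y}$ can be chosen freely on the unit circle. By analyticity, there is a point $\zeta\in\mathcal T$ such that $P(\zeta)\neq0$ and $\zeta^L\neq1$ for all non-empty ideals $L$ of $Q$. At this point, $F(Q)=0$ and $F_1\neq0$.

Now put $z_c=\rho\zeta_c$ for $c\in S$, where $0\leq\rho\leq1$, and let $|v|\leq1/2$. The quantity $z^K/(1-z^K)$ is bounded for the finitely many ideals $K\subseteq Q$. Its modulus is at most $2^{1-m}$ if $K$ has $m\geq1$ positions of colour $w_u$, and by (H3) the number of such ideals is bounded independently of $m$. It is zero for all other ideals. The second sum in~\eqref{chains} therefore converges uniformly to a continuous function $f(\rho,v)$ which is holomorphic in $v$.

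We have shown that $f(1,v)$ has a simple zero at $v=0$. By Hurwitz's theorem, $f(\rho,v)$ has a zero with $|v|<1/2$ when $\rho<1$ is close enough to $1$. This is a zero of $F(U_t)$ in the polydisc, which is a contradiction.
\end{proof}

\subsection{Mirroring a chain}

\begin{lemma}\label{mirror}
Suppose that $U_t=T\oplus V$, where $T$ is a chain $t=t_k\prec\cdots\prec t_1$ and $V$ has exactly two minimal elements $x$ and $y$, which are not twins. Then the conclusion of Proposition~\ref{key} holds for $t$.
\end{lemma}

\begin{proof}
Property (a) is clear. We use induction on $k$. If $k\geq2$, the induction hypothesis for $t_{k-1}$ provides $n_1,\dots,n_{k-1}$. In all cases, the set
$$L=T\cup\{x,y,n_1,\dots,n_{k-1}\}$$
is an ideal of $U_t$ of content $\gamma-\alpha_{w_t}$.

Let us check the assumption of Lemma~\ref{zero}. Let $u\in E(x,y)$, say covering $x$. By Lemma~\ref{covers}, $w_u\neq w_x$. As $u$ and $y$ are incomparable, $w_u$ is neither $w_y$ nor $w_{t_1}$. If $w_u=w_{t_i}$ with $i\geq2$, then $w_u\sim w_{t_{i-1}}=w_{n_{i-1}}$, so $u$ is comparable with $n_{i-1}$. Since $L$ is an ideal, $u$ is then above $n_{i-1}$ or equal to some $n_j$. In both cases $u\succ y$, which is false.

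So $U_t$ has an ideal of content $\gamma$. It must be $L\cup\{n_k\}$ for some position $n_k$ of colour $w_t$. By (H1), $n_k$ is comparable with $n_{k-1}$ if $k\geq2$, and with $x$ and $y$ if $k=1$. As $n_k\notin L$, it lies above all the elements of $L$. This proves (b) and (c).
\end{proof}

\subsection{End of the proof}

Fix $t$, and let $L_1=\{t\}$. As long as $L_j$ is a single position or a pair of twins, let $L_{j+1}$ be the set of upper covers of an element of $L_j$. By Lemma~\ref{covers}, $|L_{j+1}|\leq2$.

If the process never stops, then $U_t=L_1\oplus L_2\oplus\cdots$. By (H3), any three positions can be moved into $U_t$ by a translation by a multiple of $p$, so $w$ is a diamond word. This is excluded. Hence $U_t=T\oplus V$, where $T=L_1\oplus\cdots\oplus L_j$ and $V$ has two minimal elements $x,y$ which are not twins. By Lemma~\ref{mirror}, it suffices to show that $T$ is a chain.

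Suppose that it is not. Let $\{s,s'\}$ be the last pair of twins in $T$, and let $k-1\geq0$ be the number of elements of $T$ above it. Lemma~\ref{mirror} applies to $s$ and to $s'$. It gives two chains
$$n_1\prec\cdots\prec n_{k-1}\prec n_k\qquad\text{and}\qquad n_1\prec\cdots\prec n_{k-1}\prec n'_k.$$
Their first $k-1$ terms agree because ideals are determined by their contents, and $n_k\neq n'_k$ because $w_s\neq w_{s'}$.

We may assume that some $u_0\in E(x,y)$ covers $x$. Put $n_0=x$. By (b), none of $n_1,\dots,n_k,n'_k$ belongs to $U_{u_0}$. We claim that, for $0\leq i\leq k-1$, the position $n_i$ has an upper cover $u_i\succeq u_0$. This is true for $i=0$. If it is true for some $i\leq k-2$, then the upper covers of $n_i$ are $n_{i+1}$ and $u_i$. They are not twins, since $n_{i+2}$ is above the first and not above the second. Lemma~\ref{mirror}, applied to $n_i$, gives a position $u_{i+1}$ which covers both. This proves the claim.

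Now $n_{k-1}$ has three distinct upper covers $n_k$, $n'_k$ and $u_{k-1}$. This contradicts Lemma~\ref{covers}, and Proposition~\ref{key} is proved.

\section{Proof of Theorems~\ref{E6} and~\ref{E7}}\label{dilation}

\subsection{The sum sides}

Let $F_I(q)$ be the result of the dilation $z_c\to q$. The first half of the next proof is Stanley's decomposition by linear extensions~\cite{Sta}. A related decomposition of cylindric partitions is given in~\cite{KS}.

\begin{lemma}\label{sum}
Suppose that no two distinct antichains of size $3$ in the heap have two elements in common. Then, for every cut $I$,
$$\sum_{n\geq0}D_I(n)q^n=(q;q)_\infty F_I(q).$$
\end{lemma}

\begin{proof}
Given $\lambda$, list the positions outside $I$ as $\pi_1,\pi_2,\dots$ by decreasing value of $\lambda$, breaking ties by increasing position. We obtain a linear extension of $\Z\setminus I$ with finitely many descents $\pi_m>\pi_{m+1}$. The families $\lambda$ which give a fixed $\pi$ are those for which $\lambda_{\pi_1}\geq\lambda_{\pi_2}\geq\cdots$, with strict inequality at each descent. Their generating function is $q^n/(q;q)_\infty$, where $n$ is the sum of the indices $m$ of the descents.

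The extension $\pi$ is determined by the cuts $I\cup\{\pi_1,\dots,\pi_m\}$ at its descents. Hence the coefficient of $q^n$ in $(q;q)_\infty F_I(q)$ counts the chains of cuts $K_1\supsetneq\cdots\supsetneq K_s\supsetneq I$ such that $\sum|K_j\setminus I|=n$ and
\begin{equation}\label{descent}
\max(K_j\setminus K_{j+1})>\min(K_{j-1}\setminus K_j)\qquad(1\leq j\leq s),
\end{equation}
where $K_0=\Z$ and $K_{s+1}=I$. These inequalities imply that the $K_j$ are irregular, that $K_1\rhd\cdots\rhd K_s$, and that~\eqref{init} holds.

Conversely, take a sequence counted by $D_I(n)$. It satisfies~\eqref{descent} for $j=1$. If~\eqref{descent} fails for some $j\geq2$, then the numbers
$$a=g(K_j),\quad b=\max(K_j\setminus K_{j+1}),\quad c=\min(K_{j-1}\setminus K_j),\quad d=\max K_j$$
satisfy $a<b<c<d$. It follows that $a\notin K_{j-1}$ and $d\in K_{j+1}$. Now two positions are incomparable whenever some cut contains the larger integer and not the smaller one. So $\{a,b,d\}$ and $\{a,c,d\}$ are antichains, contrary to our assumption.
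\end{proof}

If the heap has no antichain of size $3$, the conditions simplify. For an irregular cut $K$, put
$$K^-=K\setminus\{\max K\},\qquad K^+=K\cup\{g(K)\}.$$
Let $L\subsetneq K$ be a cut. Then $\max(K\setminus L)>g(K)$ holds if and only if $\max K\notin L$. Indeed, if this inequality holds and $\max K\in L$, then $g(K)$, $\max(K\setminus L)$ and $\max K$ form an antichain. In the same way, for $L$ irregular, $\min(K\setminus L)<\max L$ holds if and only if $g(L)\in K$. Therefore, for irregular cuts,
\begin{equation}\label{widthtwo}
K\rhd L\iff L^+\subseteq K^-,\qquad\qquad\eqref{init}\iff I\subseteq K_s^-.
\end{equation}

\subsection{The product sides}

The height of a root is the sum of its coordinates. Let $h$ be the height of $\delta$. The real roots with $0<\beta<\delta$ correspond bijectively to the roots of the finite root system, on which the height is well defined modulo $h$. For a minuscule word which satisfies the assumption of Lemma~\ref{sum}, Theorem~\ref{product} gives
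\begin{equation}\label{dilated}
\sum_{n\geq0}D_I(n)q^n=\prod_{m=1}^{h-1}(q^m;q^h)_\infty^{1-N_I(m)},
\end{equation}
where $N_I(m)$ is the number of finite roots $\beta$ of height $m$ modulo $h$ such that $\mu_I(\beta)=1$.

As a first example, let $\Gamma$ be the pentagon $\Z/5\Z$ and let $w_i=2i$. The incomparable pairs are the $\{i,i+1\}$, and the irregular cuts are the $K=\cut{m-1;m+1}$. We have $K^\pm=\cut{m\pm1}$, so~\eqref{widthtwo} says that parts differ by at least $2$, and~\eqref{dilated} gives the two Rogers--Ramanujan identities. In the same way, take $D_5^{(1)}$ with edges $02,12,23,34,35$ and the word with period $2\,4\,3\,0\,2\,5\,3\,1$. Its four cuts modulo $2$ give the two G\"ollnitz--Gordon and the two little G\"ollnitz identities.

\subsection{Type $E_6$}

Let $\Gamma$ have the edges $12,23,34,45,36,60$, and let $w$ be the minuscule word of period $12$ with
$$w_1\cdots w_{12}=3\,1\,2\,4\;3\,5\,4\,6\;3\,0\,6\,2.$$
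Translation by $4$ rotates the diagram, so it preserves the heap. Up to this translation, the incomparable pairs are $\{1,2\}$, $\{2,4\}$, $\{2,6\}$, $\{3,4\}$ and $\{3,6\}$. There is no antichain of size $3$, and the cuts are the translates of the nine sets $I$ in Table~\ref{tab6}.

Define the size of $\cut{m;S}$ to be $m+|S|$, so that $|K\setminus I|$ is the difference of the sizes when $I\subseteq K$. The irregular cuts are the translates of the following five, which we regard as five colours.
$$\begin{array}{c|l|c|l|l}
\text{colour}&K&\text{size}&K^-&K^+\\\hline
\overline a&\cut{1;4,6}&3&\cut{1;4}&\cut{2;4,6}\\
a&\cut{2;4}&3&\cut{2}&\cut{4}\\
b&\cut{2;4,6}&4&\cut{2;4}&\cut{4;6}\\
c&\cut{0;2}&1&\cut{0}&\cut{2}\\
d&\cut{1;4}&2&\cut{1}&\cut{2;4}
\end{array}$$
Let $r$ be $3$ minus the size of $I$, modulo $4$. The parts of colours $a,b,c,d$ are then congruent to $r,r+1,r+2,r+3$ respectively. The parts of colour $\overline a$ are congruent to $r$, and we overline them.

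By~\eqref{widthtwo} and the table above, $K\rhd L$ holds if and only if the difference of the sizes is at least the entry of the following matrix in the row of $K$ and the column of $L$:
$$\bordermatrix{&\overline a&a&b&c&d\cr
\overline a&8&4&7&6&5\cr
a&4&4&3&2&5\cr
b&5&5&4&3&2\cr
c&6&2&5&4&3\cr
d&7&3&6&5&4}.$$
Since the colours determine the differences modulo $4$, these are the difference conditions of Theorem~\ref{E6}. The parts for which $I\not\subseteq K^-$ are read from the same table, and they form the set $X$. If the smallest part satisfies $I\subseteq K^-$, then so do all the others. Thus $D(n)=D_I(n)$.

For the product side, take vectors $\eps_1,\dots,\eps_6$ with $(\eps_k,\eps_l)=\delta_{kl}-\frac16$, orthogonal to $\alpha_0$. Modulo $\delta$ we may write
$$\alpha_k=\eps_k-\eps_{k+1}\quad(1\leq k\leq5),\qquad\alpha_6=\eps_4+\eps_5+\eps_6-\tfrac12\alpha_0.$$
The roots are $\pm\alpha_0$, the $\eps_k-\eps_l$ and the $\eps_k+\eps_l+\eps_m\pm\frac12\alpha_0$, with distinct indices. We have $\mu_{\cut0}=(\eps_1+\eps_3,\cdot)$. By~\eqref{mu}, $\mu_I=(\eps_i+\eps_j,\cdot)$ with $(i,j)$ as in Table~\ref{tab6}. The sixteen roots with $\mu_I(\beta)=1$ are
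$$\eps_i-\eps_k,\qquad\eps_j-\eps_k,\qquad\eps_i+\eps_j+\eps_k\mp\tfrac12\alpha_0\qquad(k\notin\{i,j\}).$$
Their heights modulo $12$ are
$$k-i,\qquad k-j,\qquad16-i-j-k,\qquad17-i-j-k.$$
Inserting them in~\eqref{dilated} gives the columns $A$ and $B$, and Theorem~\ref{E6} is proved.

\subsection{Type $E_7$}

The word of Theorem~\ref{E7} is minuscule. Translation by $9$ reflects the diagram, so it preserves the heap. For $i=1,\dots,9$, the positions $j>i$ which are incomparable with $i$ are respectively
$$\{2,5\},\ \{3\},\ \{4,5,7\},\ \{5\},\ \{6,8,11,14\},\ \{7\},\ \{8,11,14\},\ \{9\},\ \{11,14\}.$$
All these sets are chains except the third, where $4$ and $5$ are incomparable and below $7$. The cuts with $g(I)=i$ are the $\cut{i-1;S}$, where $S$ is an ideal of the $i$-th set. This gives the $28$ cuts of Table~\ref{tab7}. The only antichains of size $3$ are the translates of $\{3,4,5\}$, so~\eqref{dilated} applies.

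Take vectors $\eps_1,\dots,\eps_8$ with $(\eps_k,\eps_l)=\delta_{kl}-\frac18$. Modulo $\delta$ we may write
$$\alpha_k=\eps_k-\eps_{k+1}\quad(1\leq k\leq7),\qquad\alpha_0=\eps_5+\eps_6+\eps_7+\eps_8.$$
The roots are the $\eps_k-\eps_l$ with $k\neq l$ and the sums of four distinct $\eps_k$. The reflection of the diagram sends $\eps_k$ to $-\eps_{9-k}$.

We have $\mu_{\cut0}=(\eps_4+\eps_6,\cdot)$. By~\eqref{mu}, for each row of Table~\ref{tab7}, either $I$ or its translate by $9$ has the weight $\eps_i+\eps_j$. These two cuts have the same numbers $D_I(n)$. The $27$ roots on which this weight equals $1$ are
$$\eps_i-\eps_k,\qquad\eps_j-\eps_k,\qquad\eps_i+\eps_j+\eps_k+\eps_l,$$
where $k$ and $l$ are distinct and outside $\{i,j\}$. Their heights modulo $18$ are
$$k-i,\qquad k-j,\qquad27-i-j-k-l.$$
Inserting them in~\eqref{dilated} gives the columns $A$ and $B$, and Theorem~\ref{E7} is proved.

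\section{Conclusion}

For the systems~\eqref{cond} other than chains of diamonds, product formulas with free colours exist only in the presence of an affine root system. In this setting, a functional equation like~\eqref{dousse} is a simple reflection. The classification places the identities of Rogers--Ramanujan, those of G\"ollnitz and Gordon, and the nine products of Kanade and Russell in one sequence $E_4$, $E_5$, $E_6$. The sequence has one more term, $E_7$, and stops there because $E_8$ has no minuscule weight.

Theorem~\ref{main} uses the free parameters in an essential way, so it does not exclude isolated products in the single variable $q$. Nor does it cover general difference matrices, such as the one in Siladi\'c's theorem. A classification in either of these settings remains open. We also do not know a bijection between the overpartitions of Theorem~\ref{E6} and the partitions of Kanade and Russell, or an analogue of their triple sum for the $28$ products of type $E_7$.

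\end{document}
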